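# The Mullineux map and multiples of a partition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mullineux map $m$ describes the tensor product of a simple module of a symmetric group with the sign module in characteristic $p$. We determine all partitions $\lambda$ such that $m(p\lambda)=p\,m(\lambda)$, a classification asked for by Hemmer. They are given by explicit divisibility conditions and linear inequalities, and they satisfy $m(n\lambda)=n\,m(\lambda)$ for every $n$. This proves Hemmer's conjecture that they are closed under multiplication by $p$. For an arbitrary $p$-regular $\lambda$, we show that $m(n\lambda)$ stays within bounded distance of an explicit ray. Our theorems also hold for Hecke algebras at a root of unity.

## 1. Introduction

The simple modules $D^\lambda$ of the symmetric groups in characteristic $p$ are indexed by the $p$-regular partitions. In 1979, Mullineux [M] defined an involution $m$ on these partitions and conjectured that $D^\lambda\otimes\mathrm{sgn}\cong D^{m(\lambda)}$. This was proved by Ford and Kleshchev [FK], using the branching rules of [K]; other proofs appear in [BO] and [BK]. The involution is defined for any integer $e\ge 2$ in place of $p$, and it plays the same role for Hecke algebras at a primitive $e$-th root of unity [B].

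The algorithms that compute $m$ are recursive, and it is hard to read from them how $m$ interacts with simple operations on partitions. The case of conjugation followed by regularisation was treated by Bessenrodt, Olsson and Xu [BOX] and completed by Fayers [F]. In his survey of symmetric group analogues of the Frobenius twist, Hemmer [H] considered the operation $\lambda\mapsto p\lambda$. He found two families of solutions of the equation
$$m(p\lambda)=p\,m(\lambda),$$
noticed that there are others, and asked for all of them [H, Problem 7.5]. He conjectured that $p\lambda$ is a solution whenever $\lambda$ is one [H, Conjecture 7.6].

We give the classification in Theorem 2.3, and the conjecture follows. The answer involves a simple transformation $\lambda\mapsto\lambda^*$. Cut the diagram of $\lambda$ into rectangles of equal rows, and replace each rectangle of height $k$ by the rectangle of height $e-k$ with the same area. The solutions are the partitions whose rectangles have suitably divisible widths and are far enough apart, both before and after this transformation.

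The same transformation governs the multiples of any $e$-regular partition: $m(n\lambda)-n\lambda^*$ is bounded independently of $n$ (Theorem 2.6). It follows that some difference $m(p^b\lambda)-m(p^a\lambda)$ is $p^a$ times a partition, as predicted at the end of [H, Section 7]. Hemmer also asked when all parts of $m(p\lambda)$ are divisible by $p$ [H, Problem 7.7]. We answer this question with $p$ replaced by a sufficiently large power of $p$ (Theorem 2.8). We do not answer it for $p$ itself, where further solutions exist. Nor do we address the request in [H, Problem 7.5] for a representation-theoretic interpretation.

The proofs use only Xu's version [X] of the Mullineux algorithm. We follow a group of rows of nearly equal length through this algorithm, forwards and then backwards. This gives a lower and an upper bound for the first part of $m(\lambda)$. Both consist of a term that is linear in $\lambda$ and a correction that does not change when $\lambda$ is multiplied. Comparing the lower bound for $\lambda$ with the upper bound for $p\lambda$ forces the correction to vanish.

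**Notation 1.1.** An integer $e\ge2$ is fixed throughout. We put $x_+:=\max(x,0)$, and $[i,j]$ denotes an interval of integers. A partition $\mu=(\mu_1,\mu_2,\dots)$ is extended by an infinite tail of zeros. Its size is $|\mu|$ and its number of nonzero parts is $\ell(\mu)$. Sums and multiples of partitions are taken part by part. We write $(a^k,\bar\mu)$ for $k$ parts equal to $a$ followed by the parts of $\bar\mu$. A partition is *$e$-regular* if no nonzero part occurs $e$ or more times, and $m$ denotes the Mullineux involution on $e$-regular partitions. ⋄

---

## PART A: Statement of results

## 2. Statement of results

### 2.1. Terraced partitions

Every $e$-regular partition can be written uniquely as
$$\lambda=(a_1^{k_1},\dots,a_r^{k_r}),\qquad a_1>\dots>a_r>0,\qquad 1\le k_i\le e-1. \tag{1}$$
With this notation, put
$$l_i:=e-k_i,\qquad c_i:=\frac{k_ia_i}{l_i}\qquad(1\le i\le r). \tag{2}$$
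Let $\lambda^*$ be the weakly decreasing rearrangement of $(c_1^{l_1},\dots,c_r^{l_r})$, followed by zeros. It is a sequence of rational numbers with sum $|\lambda|$, and $(n\lambda)^*=n\lambda^*$ for all $n\ge1$.

**Definition 2.1.** The partition $\lambda$ is *terraced* if $l_i$ divides $a_i$ for $1\le i\le r$, and
$$a_i-a_{i+1}\ge l_i,\qquad c_i-c_{i+1}\ge k_i\qquad(1\le i<r). \tag{3}$$
The empty partition is terraced. ⋄

**Example 2.2.** Let $\nu=(\nu_1,\dots,\nu_r)$ have distinct parts. Then $(e-1)\nu$ and $(\nu_1^{e-1},\dots,\nu_r^{e-1})$ are terraced. These are the two families of [H, Corollary 7.4]. For $e=5$, the additional solution $(3,3)$ noticed in [H] is terraced. So is $(12,3,3)$, whose rectangles have different heights; here $\lambda^*=(3^4,2^3)$. ⋄

### 2.2. Statement of theorems

#### 2.2.1. Main result

**Theorem 2.3.** *For an $e$-regular partition $\lambda$, the following statements are equivalent:*

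1. *$m(n\lambda)=n\,m(\lambda)$ for at least one integer $n\ge e$;*
2. *$m(n\lambda)=n\,m(\lambda)$ for every integer $n\ge1$;*
3. *$\lambda$ is terraced.*

*When they hold, $m(\lambda)=\lambda^*=(c_1^{l_1},\dots,c_r^{l_r})$.*

Taking $e=p$, and then $n=p$ and $n=p^2$, we obtain [H, Conjecture 7.6].

**Corollary 2.4.** *Let $e=p$ be a prime. If $m(p\lambda)=p\,m(\lambda)$, then $m(p^2\lambda)=p\,m(p\lambda)$.* □

**Example 2.5.** Take $e=5$ and $\lambda=(6,6,4)$. The divisibility conditions hold and $(c_1,c_2)=(4,1)$. However, $a_1-a_2=2<3=l_1$, so $m(5\lambda)\ne5\,m(\lambda)$. This agrees with the identity $m(30,30,20)=5\,m(10,3,3)$ recorded in [H]. ⋄

#### 2.2.2. Large multiples of an arbitrary partition

**Theorem 2.6.** *Let $\lambda$ be $e$-regular and let $\ell:=\ell(\lambda)$. For all $n\ge e$ and $j\ge1$, we have*
$$\bigl|m(n\lambda)_j-n\lambda^*_j\bigr|\le(e-1)\,\ell(\ell+2).$$

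**Corollary 2.7.** *Let $e=p$ be a prime and let $\lambda$ be $p$-regular. There exist integers $1\le a<b$ and a partition $\tau$ such that*
$$m(p^b\lambda)=m(p^a\lambda)+p^a\tau .$$

**Theorem 2.8.** *Let $\lambda$ be $e$-regular and let $n$ be a positive multiple of $e$.*

1. *If the $c_i$ are integers and $c_1>\dots>c_r$, then $m(n\lambda)=n\lambda^*$.*
2. *Conversely, assume that $n\ge2e\,\ell(\lambda)$ and that all parts of $m(n\lambda)$ are divisible by $n$. Then the $c_i$ are integers and $c_1>\dots>c_r$.*

**Remark 2.9.** The second statement fails for $n=e$. Take $e=3$ and $\lambda=(5,3,2,2,1,1)$. Then $c_1=5/2$, but $m(3\lambda)=3\lambda$; see Example 3.4. ⋄

---

## PART B: Tools for the proofs

The next section recalls Xu's algorithm in the form that we need. Only the terminology is new.

## 3. Xu's algorithm

### 3.1. Bands and segments

**Definition 3.1.** Let $\mu$ be a partition, $s\ge0$ and $k\ge1$. The interval $B=[s+1,s+k]$ is a *band* of $\mu$ if
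$$\mu_{s+1}-\mu_{s+k}\le e-k.$$
We call $k$ its *height* and $s$ its *depth*, and we put $|\mu_B|:=\sum_{i\in B}\mu_i$. The band is *nonzero* if $\mu_{s+1}>0$, and *positive* if $\mu_{s+k}>0$. We write $B\pm1$ for the translates of $B$. ⋄

Equivalently, the numbers $\mu_i-i$ for $i\in B$ differ pairwise by less than $e$. Hence a subinterval of a band is a band. If $\mu$ is $e$-regular, every nonzero band has height at most $e-1$.

Let $\mu$ be $e$-regular. We cut $[1,\ell(\mu)]$ into consecutive bands, starting from row $1$ and making each band as long as possible. These bands are the *segments* of $\mu$. The first row of a segment is its *head* and the last row is its *tail*.

**Definition 3.2.** The sequence $J(\mu)$ is given by
$$J(\mu)_i:=\begin{cases}\bigl(\mu_u-(e-k)\bigr)_+&\text{if $i$ is the tail of a segment with head $u$ and height $k$,}\\ \mu_{i+1}&\text{if $i$ is not a tail.}\end{cases}$$
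Thus in each segment of height $k$, the first part is decreased by $e-k$, stopping at $0$, and is moved to the end of the segment. ⋄

The segments are the sets of rows met by the successive pieces of Mullineux's $e$-rim. The operator $J$ removes the $e$-rim and then restores one node in each row, except in the last row when the size of the $e$-rim is not divisible by $e$. This is the operator introduced by Xu.

**Theorem 3.3** ([X]; see also [BOX, Proposition 3.6] and [J, Section 6]). *Let $\mu$ be $e$-regular. Then $J(\mu)$ is an $e$-regular partition, and $m(J(\mu))$ is obtained from $m(\mu)$ by deleting the first column.* □

In particular, $m(\mu)_1$ is the least $t$ such that $J^t(\mu)=\emptyset$, and
$$|J^t(\mu)|=\sum_{i\ge1}\bigl(m(\mu)_i-t\bigr)_+\qquad(t=0,1,2,\dots). \tag{4}$$
These numbers determine $m(\mu)$, because their successive differences are its column lengths.

**Example 3.4.** Take $e=3$ and $\mu=(15,9,6,6,3,3)$. Separating the segments by bars, we get
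$$(15\,|\,9\,|\,6,6\,|\,3,3)\to(13\,|\,7,6\,|\,5\,|\,3,2)\to(11\,|\,6,6\,|\,3,2\,|\,2)\to(9\,|\,6,5\,|\,2,2)\to(7\,|\,5,5\,|\,2,1)$$
$$\to(5,5\,|\,4\,|\,1,1)\to(5,4\,|\,2,1)\to(4,4\,|\,1,1)\to(4,3\,|\,1)\to(3,3).$$
Each of the six remaining steps removes one node. The column lengths of $m(\mu)$ are therefore $(6^3,4^3,2^3,1^6)$, so $m(\mu)=\mu$. ⋄

### 3.2. Elementary properties

**Lemma 3.5.** *Let $\mu$ be $e$-regular and let $\nu:=J(\mu)$.*

1. *We have $\mu_i\ge\nu_i\ge\mu_{i+1}$ for all $i\ge1$.*
2. *Every segment $S$ of $\mu$ is a band of $\nu$. If $S$ has height $k$ and is positive as a band of $\nu$, then $|\mu_S|=|\nu_S|+e-k$.*
3. *A positive band of $\nu$ contains at most one tail of $\mu$.*
4. *We have $m(\mu)_1\ge\ell(\mu)$.*

*Proof.* Statement 1 is clear unless $i$ is the tail of a segment, say with head $u$ and height $k$. In that case $\mu_u-(e-k)\le\mu_i$, because the segment is a band. If $i<\ell(\mu)$, then $[u,i+1]$ is not a band, so $\mu_u-(e-k)\ge\mu_{i+1}$. If $i=\ell(\mu)$, then $\mu_{i+1}=0$. This proves Statement 1.

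With the same notation, $\nu_u-\nu_i\le\mu_u-\nu_i\le e-k$. Together with Definition 3.2, this gives Statement 2.

Let $i<j$ be consecutive tails with $\nu_j>0$, and put $k:=j-i$. Then $\nu_j=\mu_{i+1}-(e-k)$ and $\nu_i\ge\mu_{i+1}$. Hence $\nu_i-\nu_j\ge e-k$, so the interval $[i,j]$, of height $k+1$, is not a band of $\nu$. This proves Statement 3.

Finally, $\ell(\nu)\ge\ell(\mu)-1$ by Statement 1. At least $\ell(\mu)$ applications of $J$ are thus needed to reach $\emptyset$. □

---

## PART C: Proofs of the theorems

In Section 4 we describe how a band moves under $J$. In Section 5 we compute $m$ on terraced partitions, and in Section 6 we estimate the first part of $m(\mu)$. These results are combined in Section 7 to prove Theorems 2.3 and 2.8. Section 8 treats several bands at once and proves Theorem 2.6.

## 4. Moving a band

In this section, $\mu$ is $e$-regular and $\nu:=J(\mu)$. Heads, tails and segments are those of $\mu$.

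**Lemma 4.1.** *Let $B=[s+1,s+k]$ be a nonzero band of $\mu$.*

1. *If $s+1$ is not a head, then $B-1$ is a nonzero band of $\nu$, and $|\nu_{B-1}|\ge|\mu_B|$.*
2. *If $s+1$ is a head, then $B$ is a band of $\nu$, and $|\nu_B|\ge|\mu_B|-(e-k)$. In case of equality,*
$$(\nu_{s+1},\dots,\nu_{s+k})=\bigl(\mu_{s+2},\dots,\mu_{s+k},\ \mu_{s+1}-(e-k)\bigr).$$

*Proof.* If $s+1$ is not a head, then $s\ge1$ and $s$ is not a tail. So $\nu_s=\mu_{s+1}$. Moreover $\nu_{i-1}\ge\mu_i$ for all $i\in B$ by Lemma 3.5, and Statement 1 follows.

Assume now that $s+1$ is a head. We claim that
$$\nu_{s+k}\ge\mu_{s+1}-(e-k). \tag{5}$$
We may assume that the right-hand side is positive. Then $\mu_{s+k}>0$, so $B$ is contained in the segment with head $s+1$. If $B$ is this segment, (5) is an equality. Otherwise $s+k$ is not a tail and $[s+1,s+k+1]$ is a band, whence
$$\nu_{s+k}=\mu_{s+k+1}\ge\mu_{s+1}-(e-k-1).$$
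This proves (5). Since $\nu_{s+1}\le\mu_{s+1}$, the interval $B$ is a band of $\nu$. The other assertions follow by adding (5) to the inequalities $\nu_i\ge\mu_{i+1}$ for $s+1\le i<s+k$. □

**Lemma 4.2.** *Let $B=[s+1,s+k]$ be a positive band of $\nu$.*

1. *If $s+k$ is not a tail, then $B+1$ is a positive band of $\mu$, and $|\mu_{B+1}|\ge|\nu_B|-(e-k)$.*
2. *If $s+k$ is the tail of a segment $S$, then $B\subset S$. If moreover $B=S$, then $B$ is a positive band of $\mu$, and $|\mu_B|=|\nu_B|+e-k$.*

*Proof.* In the first case, $\mu_{s+k+1}=\nu_{s+k}>0$ and $\mu_{s+2}\le\nu_{s+1}$. So $B+1$ is a positive band of $\mu$. Using $\mu_i\ge\nu_i$ for $s+2\le i\le s+k$, we get
$$|\mu_{B+1}|\ge|\nu_B|-\nu_{s+1}+\nu_{s+k}\ge|\nu_B|-(e-k).$$
The second case follows from Statements 3 and 2 of Lemma 3.5. □

## 5. The image of a terraced partition

**Proposition 5.1.** *If $\lambda$ is terraced, then $m(\lambda)=(c_1^{l_1},\dots,c_r^{l_r})$.*

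*Proof.* For $1\le k\le e-1$ and an integer $d\ge0$, let $R_k(d)$ be the sequence of length $k$ whose $j$-th term is
$$(e-k)\left\lceil\frac{d-j+1}{k}\right\rceil .$$
Its terms are nonnegative and weakly decreasing, they differ by at most $e-k$, and their sum is $(e-k)d$. For $d\ge1$, we pass from $R_k(d)$ to $R_k(d-1)$ by decreasing the first term by $e-k$ and moving it to the end.

We show by induction on $t$ that
$$J^t(\lambda)=\bigl(R_{k_1}(d_1),\dots,R_{k_r}(d_r)\bigr),\qquad d_i:=(c_i-t)_+ . \tag{6}$$
This holds for $t=0$, since $c_i/k_i=a_i/l_i$ is an integer. Assume it holds for some $t$. By (3), the indices $i$ with $d_i>0$ form an interval $[1,q]$, which we may assume nonempty. For $i<q$ we have $d_i\ge d_{i+1}+k_i$, so all terms of $R_{k_i}(d_i)$ are positive. We claim that
$$l_{i+1}\left\lceil\frac{d_{i+1}}{k_{i+1}}\right\rceil\le l_i\left\lceil\frac{d_i}{k_i}\right\rceil-l_i\qquad(i<q). \tag{7}$$

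- *First case: $k_{i+1}\ge k_i$.* Then $l_{i+1}\le l_i$, and (7) follows from $0<d_{i+1}\le d_i-k_i$.
- *Second case: $k_{i+1}<k_i$.* For $j\le q$ we have $l_j\lceil d_j/k_j\rceil=a_j-l_j\lfloor t/k_j\rfloor$. Now (7) follows from $a_{i+1}\le a_i-l_i$ and $l_{i+1}\lfloor t/k_{i+1}\rfloor\ge l_i\lfloor t/k_i\rfloor$.

By (7), for $i<q$ the rows of the $i$-th block of (6) form a band that cannot be extended by the next row. The segments of $J^t(\lambda)$ are therefore the first $q-1$ blocks and the nonzero rows of the $q$-th block.

If all terms of $R_{k_i}(d_i)$ are positive, $J$ changes this block into $R_{k_i}(d_i-1)$. The only other possibility for $i\le q$ is that $i=q$ and $d_q<k_q$. The last segment is then $(l_q^{d_q})$. Since $e-d_q>l_q$, it becomes $(l_q^{d_q-1})$, as required.

This proves (6). Hence $|J^t(\lambda)|=\sum_il_i(c_i-t)_+$ for all $t$, and we conclude by (4). □

## 6. Estimates for the first part of $m(\mu)$

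Throughout this section, $\mu$ is $e$-regular.

### 6.1. The lower bound

**Proposition 6.1.** *Let $B$ be a nonzero band of $\mu$, of height $k$ and depth $s$. Then*
$$m(\mu)_1\ge s+\frac{|\mu_B|}{e-k}.$$

*Proof.* We argue by induction on $|\mu|$. If $\mu_{s+1}\le e-k$, then $|\mu_B|/(e-k)$ is at most the number of nonzero rows in $B$. The right-hand side is then at most $\ell(\mu)$, and Statement 4 of Lemma 3.5 applies.

Otherwise, Lemma 4.1 and (5) provide a nonzero band of $J(\mu)$ of height $k$ for which the right-hand side has decreased by at most $1$. Since $m(J(\mu))_1=m(\mu)_1-1$, the result follows. □

The next proposition describes a case of equality.

**Proposition 6.2.** *Let $\mu=(a^k,\bar\mu)$ with $a>0$ and $1\le k\le e-1$. Put $l:=e-k$ and $c:=ka/l$, and assume that $m(\mu)_1=c$. Then*
$$l\ \text{divides}\ a,\qquad \bar\mu_1\le a-l,\qquad m(\mu)=\bigl(c^{\,l},m(\bar\mu)\bigr).$$

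*Proof.* Put $\mu^t:=J^t(\mu)$ and $B:=[1,k]$. The partition $\mu^t$ is nonempty for $t<c$ and empty for $t=c$. Row $1$ of a nonempty partition is a head. By Lemma 4.1, $B$ is therefore a band of each $\mu^t$, and
$$|\mu^{t+1}_B|\ge|\mu^t_B|-l\qquad(0\le t<c).$$
Since $|\mu^0_B|=cl$ and $|\mu^c_B|=0$, all these inequalities are equalities. By Lemma 4.1 again,
$$(\mu^{t+1}_1,\dots,\mu^{t+1}_k)=(\mu^t_2,\dots,\mu^t_k,\ \mu^t_1-l)\qquad(0\le t<c).$$
The first $k$ parts thus remain congruent to $a$ modulo $l$. They vanish for $t=c$, so $l$ divides $a$.

By Lemma 3.5, we also have
$$\mu^t_{k+1}\le\mu^{t+1}_k=\mu^t_1-l\qquad(0\le t<c).$$
For $t=0$, this says that $\bar\mu_1\le a-l$. In general, it says that $[1,k+1]$ is not a band of $\mu^t$. So $B$ is the first segment of $\mu^t$ whenever $\mu^t_{k+1}>0$. By induction on $t$, the rows of $\mu^t$ below $B$ therefore form the partition $J^t(\bar\mu)$. It follows that
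$$|J^t(\mu)|=l\,(c-t)_++|J^t(\bar\mu)|\qquad(t\ge0),$$
and that $J^c(\bar\mu)=\emptyset$. The formula for $m(\mu)$ now follows from (4). □

### 6.2. The upper bound

**Proposition 6.3.** *Let $k,l\ge1$ with $k+l=e$. Assume that the first $l$ parts of $m(\mu)$ are equal to $c$, and that $m(\mu)_{l+1}\le c-k$. Then $\mu$ has a positive band $B$ of height $k$ whose depth $s$ satisfies*
$$c\le2s+\frac{|\mu_B|}{l}.$$

*Proof.* Let $B=[s+1,s+k]$ be a band of height $k$ of a partition $\nu$. We call $B$ *clear* if
$$\nu_i-\nu_{i+k}\ge l\qquad(1\le i\le s+k).$$
This means that none of the intervals $[i,i+k]$ with $i\le s+k$ is a band of $\nu$. A clear band is positive. Put $\psi(\nu,B):=2s+|\nu_B|/l$.

By Theorem 3.3, the Mullineux image of $J^{c-k}(\mu)$ is $(k^l)$. By Proposition 5.1, we deduce that $J^{c-k}(\mu)=(l^k)$. This partition has the clear band $[1,k]$, for which $\psi=k$. It is thus enough to prove the following statement and apply it $c-k$ times.

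> $(*)$ Let $\kappa$ be $e$-regular, and let $B$ be a clear band of $\nu:=J(\kappa)$. Then $\kappa$ has a clear band $B'$ such that $\psi(\kappa,B')\ge\psi(\nu,B)+1$.

Write $B=[s+1,s+k]$.

- *First case: $s+k$ is not a tail of $\kappa$.* Put $B':=B+1$. By Lemma 4.2, $B'$ is a positive band of $\kappa$, and $\psi(\kappa,B')\ge\psi(\nu,B)+2-1$.
- *Second case: $s+k$ is the tail of a segment $S$ of $\kappa$.* By Lemma 4.2, $B\subset S$. If $B\ne S$, then $[s,s+k]\subset S$ is a band of $\nu$ by Lemma 3.5, which is impossible because $B$ is clear. So $B=S$. Put $B':=B$. By Lemma 4.2, $B'$ is a positive band of $\kappa$, and $\psi(\kappa,B')=\psi(\nu,B)+1$.

It remains to check that $B'$ is clear. Suppose that $C=[i,i+k]$ is a band of $\kappa$ with $i\le\max B'$. It is nonzero, because $B'$ is positive. By Lemma 4.1, $C$ is a band of $\nu$ if $i$ is a head of $\kappa$, and $C-1$ is a band of $\nu$ otherwise.

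We have $i\le s+k$, except possibly in the first case, where $i=s+k+1$ may occur. But then $i$ is not a head, since $s+k$ is not a tail. In all cases, $\nu$ has a band $[j,j+k]$ with $j\le s+k$. This contradicts the assumption that $B$ is clear. □

## 7. Proofs of Theorems 2.3 and 2.8

We use the following observation. If $n\ge e$ and $B$ is a band of $n\lambda$, then the parts $\lambda_i$ for $i\in B$ are all equal. In particular, $B$ is a band of $\lambda$.

*Proof of Theorem 2.3.* If $\lambda$ is terraced, then so is $n\lambda$ for all $n\ge1$. By Proposition 5.1, we then have $m(n\lambda)=n\lambda^*=n\,m(\lambda)$. So Statement 3 implies Statement 2 and the final assertion. Statement 2 obviously implies Statement 1.

We prove that Statement 1 implies Statement 3 by induction on $\ell(\lambda)$. Every $2$-regular partition is terraced for $e=2$, so we may assume that $n\ge e\ge3$ and $\lambda\ne\emptyset$. Put $\tau:=m(\lambda)$ and $c:=\tau_1$. Let $l$ be the multiplicity of $c$ in $\tau$, and put $k:=e-l$.

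We have $m(n\lambda)=n\tau$ and $n\tau_{l+1}\le nc-n\le nc-k$. So Proposition 6.3 applies to $n\lambda$, and gives a positive band $B$ of height $k$ and some depth $s$. This is also a band of $\lambda$, and we apply Proposition 6.1 to it. Together, the two estimates give
$$nc\ \le\ 2s+n\,\frac{|\lambda_B|}{l}\ \le\ 2s+n(c-s).$$
Since $n>2$, we get $s=0$ and $c=|\lambda_B|/l$. Hence $\lambda=(a^k,\bar\lambda)$ with $c=ka/l$.

We now apply Proposition 6.2 three times.

- Applied to $\lambda$, it shows that $l$ divides $a$, that $\bar\lambda_1\le a-l$, and that $\tau=(c^{\,l},m(\bar\lambda))$. In the notation (1) and (2), we therefore have $(a,k,l,c)=(a_1,k_1,l_1,c_1)$.
- Applied to $n\lambda$, it shows that $n\tau=((nc)^l,m(n\bar\lambda))$. Hence $m(n\bar\lambda)=n\,m(\bar\lambda)$, and $\bar\lambda$ is terraced by induction.
- It applies to $\tau=(c^{\,l},m(\bar\lambda))$, because $m(\tau)_1=a=lc/k$. It shows that $m(\bar\lambda)_1\le c-k$.

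If $r=1$, we are done. If $r\ge2$, then $\bar\lambda_1=a_2$, and $m(\bar\lambda)_1=c_2$ by Proposition 5.1. So (3) holds for $i=1$, and $\lambda$ is terraced. □

*Proof of Theorem 2.8.* Assume that the $c_i$ are strictly decreasing integers. Then $ea_i/l_i=a_i+c_i$ is an integer, so $l_i$ divides $na_i$. Moreover, $na_i-na_{i+1}$ and $nc_i-nc_{i+1}$ are at least $n\ge e$. Hence $n\lambda$ is terraced, and Statement 1 follows from Proposition 5.1.

We prove Statement 2 by induction on $\ell(\lambda)$. Let $\lambda\ne\emptyset$ and write $m(n\lambda)=n\tau$. Define $c$, $l$ and $k$ from $\tau$ as in the previous proof. Propositions 6.3 and 6.1, both applied to $n\lambda$, give a positive band $B$ of height $k$ and depth $s$ such that
$$sl\ \le\ n\,\bigl(lc-|\lambda_B|\bigr)\ \le\ 2sl .$$
The middle term is a multiple of $n$, and $2sl<2e\,\ell(\lambda)\le n$. So the middle term is zero, and $s=0$.

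Thus $\lambda=(a^k,\bar\lambda)$ with $c=ka/l$. By Proposition 6.2 applied to $n\lambda$, we have $\bar\lambda_1<a$ and $n\tau=((nc)^l,m(n\bar\lambda))$. In particular, $c_1=c$ is an integer, and all parts of $m(n\bar\lambda)$ are divisible by $n$. By induction, $c_2,\dots,c_r$ are strictly decreasing integers. If $r\ge2$, Statement 1 applied to $\bar\lambda$ gives $c_2=\tau_{l+1}<c_1$. □

## 8. Packings and proof of Theorem 2.6

### 8.1. Packings

**Definition 8.1.** A *packing* of an $e$-regular partition $\mu$ is a set $\mathcal P$ of pairwise disjoint nonzero bands of $\mu$. For an integer $t\ge0$, its *value* is
$$v_t(\mu,\mathcal P):=\sum_{B\in\mathcal P}\bigl(|\mu_B|-t(e-\#B)\bigr)=\sum_{B\in\mathcal P}\ \sum_{i\in B}(\mu_i+t)-te\,\#\mathcal P .$$
Let $F_t(\mu)$ be the maximal value of a packing of $\mu$, the empty packing included. ⋄

Bands are antichains for the order on the integers $\mu_i-i$ in which two of them are comparable when they differ by at least $e$. So $F_t$ is a weighted relative of the antichain invariants of Greene and Kleitman [GK]. We shall not need their results.

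**Proposition 8.2.** *Let $\mu$ be $e$-regular and let $\ell:=\ell(\mu)$. For every integer $t\ge0$, we have*
$$F_t(\mu)\ \le\ |J^t(\mu)|\ \le\ F_t(\mu)+(e-1)\,\ell(\ell+1).$$

*Proof.* *The first inequality.* Since $F_0(\nu)=|\nu|$ for every $\nu$, it is enough to show that $F_{t-1}(J(\mu))\ge F_t(\mu)$ for $t\ge1$. Take a packing of $\mu$ of maximal value.

Suppose that one of its bands $B$ starts at a head, and is immediately followed by a band $B'$ whose first row $i$ is not a head. Then $\mu_i>0$, and $B\cup\{i\}$ lies in a single segment. We transfer $i$ from $B'$ to $B$, and discard the rest of $B'$ if it is empty or has only zero rows. This does not decrease the value. Each transfer increases the depth of a band or discards a band, so after finitely many transfers no such pair $(B,B')$ is left.

Now keep the bands that start at a head, and replace every other band $B$ by $B-1$. The resulting intervals are pairwise disjoint, and they are bands of $J(\mu)$ by Lemma 4.1. By the same lemma, each contributes to $v_{t-1}$ at least as much as the original band contributed to $v_t$. Discarding those that have only zero rows does not decrease the total. This gives the required packing of $J(\mu)$.

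*The second inequality.* For a packing $\mathcal P$, let $\sigma(\mathcal P)$ be the sum of the indices of the rows that it covers. We prove the following statement.

> $(**)$ Let $\kappa$ be $e$-regular, let $\nu:=J(\kappa)$ and $d\ge0$, and let $\mathcal P$ be a packing of $\nu$ by positive bands. Then $\kappa$ has a packing $\mathcal Q$ by positive bands such that
> $$v_{d+1}(\kappa,\mathcal Q)+2(e-1)\sigma(\mathcal Q)\ \ge\ v_d(\nu,\mathcal P)+2(e-1)\sigma(\mathcal P).$$

We first modify the bands of $\mathcal P$, working from the bottom row upwards. If a band ends at a tail of $\kappa$, it lies in the corresponding segment $S$ by Lemma 4.2. We enlarge it to $S$, which is a positive band of $\nu$ by Lemma 3.5. The added rows are taken away from any band that contained them, and bands that become empty are discarded. The set of covered rows does not shrink and the number of bands does not grow, so neither $v_d$ nor $\sigma$ decreases.

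Afterwards, each band either is a segment of $\kappa$ or does not end at a tail of $\kappa$. Let $\mathcal Q$ consist of the bands of the first kind and of the translates $B+1$ of the bands $B$ of the second kind. These are positive bands of $\kappa$ by Lemma 4.2. They are pairwise disjoint, because the row just above a segment is a tail.

By Lemma 4.2, a band of the first kind contributes the same amount to $v_{d+1}(\kappa,\mathcal Q)$ and to $v_d(\nu,\mathcal P)$. For a band of the second kind, of height $k$, the contribution decreases by at most $2(e-k)$, while $\sigma$ increases by $k\ge1$. This proves $(**)$.

Start with the packing of $J^t(\mu)$ by its nonzero rows taken one at a time, for which $v_0=|J^t(\mu)|$. Apply $(**)$ for $d=0,\dots,t-1$. We obtain a packing $\mathcal Q$ of $\mu$ by positive bands such that
$$|J^t(\mu)|\le v_t(\mu,\mathcal Q)+2(e-1)\sigma(\mathcal Q).$$
Since $\sigma(\mathcal Q)\le\ell(\ell+1)/2$, the proof is complete. □

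### 8.2. Proofs of Theorem 2.6 and Corollary 2.7

*Proof of Theorem 2.6.* Since $n\ge e$, every nonzero band of $n\lambda$ lies in one of the rectangles $((na_i)^{k_i})$. If a packing has at least one band in this rectangle, then its bands there contribute at most
$$k_i(na_i+t)-te=l_i(nc_i-t)$$
to the value. This bound is attained by taking the whole rectangle as one band. Writing $y:=n\lambda^*$, we thus have
$$F_t(n\lambda)=\sum_{i=1}^rl_i\,(nc_i-t)_+=\sum_{i\ge1}(y_i-t)_+ .$$
Put $x:=m(n\lambda)$ and $C:=(e-1)\ell(\ell+1)$. By (4) and Proposition 8.2,
$$\sum_i(y_i-t)_+\le\sum_i(x_i-t)_+\le\sum_i(y_i-t)_++C\qquad(t=0,1,2,\dots). \tag{8}$$

For any weakly decreasing sequence $z$ of nonnegative numbers with finite support, and any $t\ge0$, we have
$$z_1+\dots+z_j\le jt+\sum_i(z_i-t)_+ ,$$
with equality for $t=z_j$. Put $\delta_j:=\sum_{i\le j}(x_i-y_i)$. Taking $t=x_j$ in the first inequality of (8) gives $\delta_j\ge0$. Taking $t=\lceil y_j\rceil$ in the second gives $\delta_j\le C+j$.

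The sequence $y$ has $L:=l_1+\dots+l_r\le(e-1)\ell$ nonzero terms, and $x$ and $y$ have the same sum. Hence $\delta_j=0$ for $j\ge L$, and $x$ has at most $L$ nonzero parts. So $0\le\delta_j\le C+L$ for all $j\ge0$, and
$$|x_j-y_j|=|\delta_j-\delta_{j-1}|\le C+L\le(e-1)\,\ell(\ell+2).\qquad\square$$

*Proof of Corollary 2.7.* By the previous proof, the vectors $m(p^a\lambda)-p^a\lambda^*$ for $a\ge1$ form a bounded subset of $\frac1{(p-1)!}\mathbb Z^L$. Two of them therefore coincide, say for $a<b$. Then
$$m(p^b\lambda)-m(p^a\lambda)=p^a\tau,\qquad\text{where }\tau:=(p^{b-a}-1)\lambda^* .$$
The terms of $p^a\tau$ are integers, and the denominators of the terms of $\tau$ are prime to $p$. So the terms of $\tau$ are integers. They are nonnegative and weakly decreasing, hence $\tau$ is a partition. □
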